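# On the zero-error capacity of quantum channels with noiseless feedback: a coding theorem and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the zero-error capacity of an arbitrary quantum channel assisted by noiseless quantum feedback and a constant amount of activating communication. Duan, Severini and Winter determined when this capacity is positive. They bounded it by a minimized entanglement-assisted capacity $C_{\min E}$ and asked whether the bound is tight.

We show that the capacity is the optimal exponent for distinguishing the channel from constant channels by adaptive tests that never reject it. This exponent is a limit of explicit semidefinite programmes. For all classical-quantum channels and all irreducibly covariant channels it is the logarithm of the semidefinite packing number. In particular, $C_{\min E}$ is not tight, and already for two pure output states it is too large by an unbounded factor.

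We then give a single-letter semidefinite bound that improves on $C_{\min E}$. For every channel, it equals the capacity obtained when arbitrary classical-quantum channels may be borrowed for activation. Finally we solve the amplitude damping channel. It shows that the capacity is not additive, and that feedback, which is never weaker than no-signalling assistance, can be strictly stronger.

## I. ZERO-ERROR CODES WITH FEEDBACK AND BORROWED NOISELESS BITS

Feedback leaves the ordinary capacity of a memoryless channel unchanged, but it transforms the zero-error problem. Shannon [17] showed that with feedback, and a few noiseless bits to finish the transmission, the zero-error capacity of a classical channel is the logarithm of its fractional packing number. Cubitt, Leung, Matthews and Winter [5] found the same value under no-signalling assistance.

For quantum channels the two models have developed unevenly. Duan and Winter [11] determined the no-signalling assisted capacity $C_{0,\mathrm{NS}}$ of classical-quantum (cq) channels, and Duan and Wang [10] treated its activated version. Single-letter upper bounds for general channels were obtained by Li and Li [15] and, in the language of Rényi informations, by Cheng and Berta [2]. The feedback model is due to Duan, Severini and Winter [9], who characterized positivity of the capacity and evaluated it for Weyl diagonal channels. The list codes of Dalai, Girardi and Lami [7] imply further achievable rates for pure state cq-channels. To our knowledge, the feedback capacity has remained undetermined even for two pure states.

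Let $\mathcal N$ be a channel from $A$ to $B$, both finite-dimensional. Its *non-commutative bipartite graph* $K$ is the span of its Kraus operators. Write $|E\rangle=\sum_i|i\rangle\otimes E|i\rangle$, and let $P$ project onto $\{|E\rangle:E\in K\}\subseteq A\otimes B$. Logarithms are binary, $\|\cdot\|$ is the operator norm, and identity tensor factors are often omitted.

Alice and Bob share entanglement, and Bob may send Alice any quantum system at any time. Let $M_f^{+b}(n;K)$ be the largest number of messages that Alice can transmit without error, using $\mathcal N$ $n$ times and a noiseless forward bit channel $b$ times. The activated capacity of [9] is
$$\overline C_{0EF}(K)=\sup_{b,n}\frac1n\big(\log M_f^{+b}(n;K)-b\big).$$
By [9, Thms. 3 and 10], it is positive unless $K$ is *trivial*, meaning that it contains the Kraus operators of a constant channel, and
$$\overline C_{0EF}(K)\le C_{\min E}(K):=\min C_E(\mathcal N').$$
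Here $C_E$ is the entanglement-assisted capacity, and the minimum is over channels with Kraus operators in $K$. We also need the semidefinite packing number [11]
$$\mathsf A(K)=\max\{\operatorname{Tr}S_A: S\ge0,\ \operatorname{Tr}_A PS\le\mathbb 1\}=\min\{\operatorname{Tr}\Sigma_B:\Sigma\ge0,\ \operatorname{Tr}_B P\Sigma\ge\mathbb 1\}.\tag{1}$$

Our codes borrow many noiseless bits. We therefore begin by verifying the statement of [9] that a constant number gives the same rate.

**Proposition 1.** $\overline C_{0EF}(K)$ equals $C':=\sup_b\liminf_n\frac1n\log M_f^{+b}(n;K)$.

**Proof.** Clearly $C'\le\overline C_{0EF}(K)$, and both vanish for trivial $K$. For nontrivial $K$, [9, Sec. II] simulates a classical channel with fractional packing number above 1, so Shannon's scheme gives $C'>0$.

Let $0<R<C'$ be achieved with $b_0$ noiseless bits. Take any code with $M$ messages, $n$ channel uses and $b$ noiseless bits, and run $s$ copies of it side by side. Each of its $b$ noiseless rounds now carries $s$ bits. Send these with $s/R+O(1)$ channel uses and $b_0$ noiseless bits. The resulting code borrows only $bb_0$ bits. Letting $s\to\infty$ and $R\to C'$ gives $C'\ge\log M/(n+b/C')$, that is, $nC'\ge\log M-b$. ∎

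If $K^\dagger K$ is not the full matrix algebra, the channel can supply these bits itself [9, Prop. 2]. Our formulas then give the unactivated capacity as well.

The paper proceeds as follows. Section II proves the capacity formula for all $K$. Section III derives the single-letter bound, evaluates the capacity of cq-channels and covariant channels, and presents the amplitude damping channel, whose analysis is in the Appendix. Section IV lists what remains open.

## II. CHARACTERIZATION OF $\overline C_{0EF}(K)$ BY ADAPTIVE TESTS

An $n$-round *tester* consists of a unit vector $W_1\in R_1\otimes A$, isometries $W_t:R_{t-1}\otimes B\to R_t\otimes A$ for $2\le t\le n$, and an accepting effect $0\le D\le\mathbb 1$ on $R_n\otimes B$. The channel acts on $A$ after each $W_t$. Define a linear map by
$$\mathcal W|E_1\rangle\cdots|E_n\rangle=E_nW_n\cdots E_1W_1,$$
and put $\Theta=\mathcal W^\dagger\mathcal W$ and $T=\mathcal W^\dagger D\mathcal W$. By [3, 12], the pairs so obtained are exactly those satisfying
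$$0\le T\le\Theta=\Theta_n\otimes\mathbb 1_{B_n},\qquad \operatorname{Tr}_{A_t}\Theta_t=\Theta_{t-1}\otimes\mathbb 1_{B_{t-1}}\ \ (t\ge2),\qquad \operatorname{Tr}\Theta_1=1,\tag{2}$$
and finite-dimensional $R_t$ suffice. The tester accepts $\mathcal N$ with certainty if and only if
$$(\Theta-T)P^{\otimes n}=0.\tag{3}$$
Suppose instead that the channel inputs are discarded and the outputs are taken from a fixed state $\sigma$ on $B^{\otimes n}$. Then the tester accepts with probability $\operatorname{Tr}T(\mathbb 1\otimes\sigma)$. The best worst-case value of this probability is the semidefinite programme
$$\beta_n(K)=\min\big\{\|\operatorname{Tr}_{A^n}T\| : (2),(3)\big\}>0.$$
Running two testers in succession shows $\beta_{n+n'}\le\beta_n\beta_{n'}$. The number $1/\beta_1(K)$ is the quantity $\widehat\Upsilon(K)$ of [10].

**Theorem 2.** For every non-commutative bipartite graph $K$,
$$\overline C_{0EF}(K)=\sup_n\frac1n\log\frac1{\beta_n(K)}=\lim_{n\to\infty}\frac1n\log\frac1{\beta_n(K)}.$$

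**Proof ("≤").** The second equality is Fekete's lemma. For the converse we use the standard reduction of coding to testing, cf. [4]. Given a code with parameters $M,n,b$, the tester picks a uniformly random message, simulates both parties and the noiseless bits, and accepts if the message is decoded. It accepts $\mathcal N$ with certainty.

Now let the outputs come from $\sigma$. In the completely positive order, the noiseless bit channel is at most twice the channel with constant output $\mathbb 1/2$. Once all $b$ bits are replaced in this way, Bob's guess is independent of the message. Hence $\beta_n(K)\le2^b/M$. ∎

The rest of this section proves achievability. Bob will run many copies of a tester while Alice scrambles the channel inputs according to her message. To perform the tester's next step, Bob must first learn the scrambling. The number of borrowed bits this takes is in superposition, and the superposition must survive exactly. Subsections A and B construct a decoder with this property, and Subsection C assembles the code.

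### A. Two exact subroutines

Suppose Alice knows $m\in\mathcal M\subseteq\{0,1\}^N$, with $N\ge2$. A *clean protocol* uses feedback and a fixed number of noiseless forward bits, called its *cost*. Its net effect on Bob's system is an isometry $G_m$, so nothing about his state leaks.

There are two basic moves. First, Alice can teleport a $d$-dimensional register at cost $2\lceil\log d\rceil$. Second, let $j$ range over $d\ge2$ values and let $f(m,j)$ have $\ell$ bits. Then
$$|j\rangle\mapsto|j\rangle|f(m,j)\rangle\quad\text{has a clean protocol of cost }\ell+O(\log d).\tag{4}$$
This is coherent dense coding [13]. Bob sends $j$ and halves of $\lceil\ell/2\rceil$ Bell pairs. Alice applies the Pauli operator labelled $f(m,j)$ and teleports everything back. Bob rotates the Bell basis into the computational basis.

A family of operators $(G_m)$ has *distortion* at most $\kappa$ if
$$\Big\|\sum_m(G_m\otimes\mathbb 1)X_m(G_m\otimes\mathbb 1)^\dagger\Big\|\le\kappa\Big\|\sum_mX_m\Big\|$$
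for all $X_m\ge0$ and any spectator system. Distortion bounds multiply under composition. A fixed contraction has distortion at most 1, and so does appending an $m$-dependent unit vector. We will often use
$$\Big(\sum_{i=1}^pF_i\Big)X\Big(\sum_{i=1}^pF_i\Big)^\dagger\le p\sum_{i=1}^pF_iXF_i^\dagger\qquad(X\ge0).\tag{5}$$
It shows that a sum of $p$ families of distortion at most 1 has distortion at most $p^2$.

**Lemma 3.** Let $V_m:\mathcal H\to Y$ be isometries with $\dim\mathcal H\le2^N$ and $\|\sum_mV_mV_m^\dagger\|\le L$. There is a clean protocol of cost $O(\log(LN))$ and distortion at most $N^2$ such that the spaces $G_mV_m\mathcal H$ are mutually orthogonal.

**Proof.** Write the block Gram matrix $(V_m^\dagger V_{m'})$ as $\mathbb 1+\Delta$. It acts on a space of dimension at most $4^N$. The diagonal blocks of $\Delta$ vanish, and $\|\Delta\|\le L$.

We first make $\Delta$ small with a quantum fingerprint [1]. Choose independent uniform signs $\epsilon_j(m)$ for $1\le j\le q$, and let $\Lambda_j=\bigoplus_m\epsilon_j(m)\mathbb 1$. If Alice sends $q^{-1/2}\sum_j\epsilon_j(m)|j\rangle$, then $\Delta$ becomes $\frac1q\sum_j\Lambda_j\Delta\Lambda_j$. The summands have mean zero. By the matrix Hoeffding inequality [20, Thm. 1.3], their average has norm above $1/N$ with probability at most $2\cdot4^N e^{-q/(8L^2N^2)}$. So suitable signs exist with $q=O(L^2N^3)$, and we may assume $\|\Delta\|\le1/N$.

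Write $\Delta=\sum_{i=1}^N\Delta_i$, where $\Delta_i$ contains the blocks $(m,m')$ for which $i$ is the first position with $m_i\ne m'_i$. To obtain $\Delta_i$, pinch $\Delta$ according to the first $i-1$ bits, and then apply $X\mapsto\frac12(X-Z_iXZ_i)$ with $Z_i=\bigoplus_m(-1)^{m_i}\mathbb 1$. Hence $\|\Delta_i\|\le1/N$, and
$$X_i=\tfrac1N\mathbb 1+\Delta_i\ge0,\qquad\sum_iX_i=\mathbb 1+\Delta.$$
It follows that
$$\sum_mV_mv_m\longmapsto\sum_i\sqrt{X_i}\Big(\bigoplus_mv_m\Big)\otimes|i\rangle$$
is a well-defined isometry. Bob extends it to his whole space and applies it. The parties then apply $|i\rangle\mapsto|i\rangle|m_i\rangle$ using (4).

For $m\ne m'$, the new Gram block is $\sum_{i:m_i=m'_i}(X_i)_{mm'}$. This is zero, because $(X_i)_{mm'}\ne0$ forces $m_i\ne m'_i$. The last map is a sum of $N$ families of distortion at most 1, and the earlier steps have distortion at most 1. ∎

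A decomposition of the Gram matrix also underlies the list codes of [7]. There it requires diagonal dominance, whereas with feedback a bound on the operator norm is enough.

Next, Bob needs to check a guess $y$ against $m$ without leaving a copy of $y$ with Alice.

**Lemma 4.** Cut $N$-bit strings into $s=\lceil\sqrt N\rceil$ pieces of $s$ bits, padding with zeros. Let $g(y,m)\in\{0,\dots,s\}$ be the number of leading pieces on which $y$ and $m$ agree. Then $|y\rangle\mapsto|y\rangle|g(y,m)\rangle$ has a clean protocol of cost $O(\sqrt N)$ and distortion $O(N)$.

**Proof.** Alice has a memory that holds one piece or a blank $\perp$, and is initially blank. In step $i=1,\dots,s$, Bob coherently sends a copy of the $i$-th piece of $y$ if all earlier replies were 0, and $\perp$ otherwise. Let $\mu$ be the $i$-th piece of $m$. Alice maps the received register and her memory to a reply and her memory by
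$$|\mu,\perp\rangle\mapsto|0,\perp\rangle,\qquad|a,\perp\rangle\mapsto|1,a\rangle\ \ (a\ne\mu),\qquad|\perp,a\rangle\mapsto|2,a\rangle,$$
where $a$ ranges over pieces. These are the only cases that occur, and their images are orthonormal. She teleports the reply, and after the last step she teleports her memory.

Alice now holds nothing. The replies are an injective function of $g$. The memory contains piece $g+1$ of $y$, or $\perp$ if $g=s$, so Bob can erase it. The cost is $O(s)$.

Let $\Pi_{g,m}$ project onto the strings that agree with $m$ on the first $g$ pieces, and let $\Pi_{s+1,m}=0$. The implemented map is $\sum_g(\Pi_{g,m}-\Pi_{g+1,m})\otimes|g\rangle$. For fixed $g$, any two projections $\Pi_{g,m}$ are equal or orthogonal, so this family has distortion at most 1. By (5), the total distortion is at most $(2s+1)^2$. ∎

### B. Coherent variable-length decoding

Hashing lets Bob decode with small error from quantum side information [8]. The next lemma is an exact version in which the hash length is an observable of Bob's state. Bits not needed for the hash carry a second message $x$. Write $x^{(b)}$ for $x$ with its first $b$ bits set to zero.

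**Lemma 5.** Let $V_m:\mathcal H\to Y$ be isometries, with $m\in\mathcal M\subseteq\{0,1\}^N$ and $\dim\mathcal H\le2^N$. Let $\Pi_1,\dots,\Pi_p$ be nonzero projections summing to $\mathbb 1_{\mathcal H}$, and put $L_j=\|\sum_mV_m\Pi_jV_m^\dagger\|$. There are integers $0\le b_j\le N$ with
$$b_j\le\log(pL_j)+O(N^{3/4}),$$
and a clean protocol of cost $N+O(N^{3/4})$, in which Alice knows $m$ and $x\in\{0,1\}^N$, that maps
$$V_mv\longmapsto|m\rangle\otimes\sum_j\Pi_jv\otimes|x^{(b_j)}\rangle\qquad(v\in\mathcal H).$$
The implied constants are absolute.

**Proof.** Obtain $b_j$ by rounding $\log(pL_j)$ up to a multiple of $\lceil N^{3/4}\rceil$ and capping the result at $N$. Let $\ell_1<\dots<\ell_r$ be the distinct values, so that $r=O(N^{1/4})$, and set $\ell_0=0$. Let $Q_i$ be the sum of the $\Pi_j$ with $b_j=\ell_i$. Then $\|\sum_mV_mQ_iV_m^\dagger\|\le2^{\ell_i}$. For $\ell_i=N$ this holds because $|\mathcal M|\le2^N$.

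There is a function $h:\mathcal M\to\{0,1\}^N$ such that, for all $i$ and all $a\in\{0,1\}^{\ell_i}$,
$$\Big\|\sum_{m:\ h(m)\text{ begins with }a}V_mQ_iV_m^\dagger\Big\|=O(N).\tag{6}$$
Indeed, for uniformly random $h$ this is a sum of independent positive contractions, on a space of dimension at most $4^N$, whose mean has norm at most 1. By the matrix Chernoff bound [20, Thm. 1.1], its norm exceeds $z\ge e$ with probability at most $4^N(e/z)^z$. A union bound over the at most $r2^N$ pairs $(i,a)$ gives (6).

Bob keeps a working system, initially $Y$. He also keeps a record, initially blank, and an $N$-bit output register, initially zero. We arrange that after stage $i$ the record, working system and output register are in the state
$$\sum_{i'\le i}|i',m\rangle\otimes V_m^iQ_{i'}v\otimes|x_{(\ell_{i'},\ell_i]}\rangle\;+\;|\perp\rangle\otimes V_m^i\sum_{i'>i}Q_{i'}v\otimes|0\rangle.\tag{7}$$
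Here $V_m^0=V_m$, each $V_m^i$ is an isometry independent of $x$, and $x_I$ is $x$ with the bits outside $I$ set to zero. Stage $i$ has three steps.

1. Using (4), controlled on whether the record is blank, Alice supplies bits $\ell_{i-1}+1,\dots,\ell_i$ of $h(m)$ if it is blank, and of $x$ if it is not. In the second case Bob moves the bits to the output register and computes the hash bits from his record. In both cases the hash bits are appended to the working system.
2. The parties apply Lemma 3 to the working system, making the current images of $Q_i\mathcal H$ for different $m$ orthogonal.
3. Bob coherently appends the label $y$ of the image in which the working system lies, with one extra label for the orthogonal complement. The parties apply Lemma 4 to $y$. If it reports $y=m$, Bob copies $(i,y)$ into the record.

These steps apply the same isometry to the working system in every branch, and this defines $V_m^i$. In step 3 we have $y=m$ on the image of $Q_i\mathcal H$. On the image of $(\mathbb 1-Q_i)\mathcal H$, which is orthogonal to it, we have $y\ne m$. This proves (7) by induction.

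To bound the cost of step 2, imagine that the first $\ell_i$ hash bits had all been appended at the start. The norm required in Lemma 3 would then initially be $O(N)$, by (6). Each earlier stage has distortion $O(N^3)$, with the later hash bits as spectators. So Lemma 3 applies with $L=N^{O(i)}$, and stage $i$ costs $\ell_i-\ell_{i-1}+O(i\log N+\sqrt N)$.

After stage $r$, Alice sends the last $N-\ell_r$ bits of $x$. Bob's record now contains $m$ in every branch, so he can invert $V_m^r$. He then erases the index $i'$ from the record, using the projections $Q_{i'}$. The total cost is $N+O(r^2\log N+r\sqrt N)=N+O(N^{3/4})$. ∎

### C. From testers to codes

Let $U_\pi$, for $\pi\in\mathfrak S_k$, permute $k$ tensor factors, and call an operator *invariant* if it commutes with all $U_\pi$. For a fixed space $R$, Schur-Weyl duality splits $R^{\otimes k}$ into $p=\operatorname{poly}(k)$ orthogonal irreducible subspaces. Their projections $\Pi_j$ can be chosen inside the eigenspaces of any given invariant Hermitian operator.

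Put $\omega_R=\frac1p\sum_j\Pi_j/\operatorname{Tr}\Pi_j$, a universal state in the sense of [14]. For invariant $X\ge0$, each $\Pi_jX\Pi_j$ is a multiple of $\Pi_j$ by Schur's lemma. Therefore
$$\|X\|\le\sum_j\|\Pi_jX\Pi_j\|=p\operatorname{Tr}\omega_RX.\tag{8}$$
Messages will be encoded in permutations, as in [18] and [9, App. A].

**Proof (of Theorem 2, "≥").** Fix $n$ and a tester attaining $\beta=\beta_n(K)$. Let $\mathcal S_0=\mathbb C$, and let $\mathcal S_t\subseteq R_t\otimes B$ be the span of all $E_tW_t\cdots E_1W_1$ with $E_i\in K$. We may take $D$ to be the projection onto $\mathcal S_n$. Asymptotic notation refers to the number $k\to\infty$ of copies of this tester.

Put $\hat W_t=W_t^{\otimes k}$, $\mathcal H_0=\mathbb C$ and $\mathcal H_t=(R_t\otimes B)^{\otimes k}$. Define invariant positive operators by $\sigma_0=1$ and
$$\tau_t=\operatorname{Tr}_{A^k}\hat W_t\sigma_{t-1}\hat W_t^\dagger+\frac{\omega_{R_t}}{k!},\qquad\sigma_t=\tau_t\otimes\omega_B.$$
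Apart from a positive remainder of trace $n/k!$, the operator $\sigma_n$ is the final state of $k$ testers that receive $\omega_B$ in every round. Hence
$$\operatorname{Tr}\sigma_nD^{\otimes k}\le\beta^k+n/k!.\tag{9}$$

For $t=0,\dots,n$ we construct a protocol with $tk$ channel uses, $c_t$ noiseless bits and message set $\mathcal M_t$, together with isometries $V_m$ from $\mathcal H_t$ into Bob's space, such that:

- **(a)** on message $m$, Bob's state is supported on $V_m\mathcal S_t^{\otimes k}$;
- **(b)** $\log|\mathcal M_t|=O(k\log k)$ and $\log|\mathcal M_t|-c_t\ge(t+1)\log k!-o(k)$;
- **(c)** for every invariant $X\ge0$ on $\mathcal H_t$,
$$\Big\|\sum_mV_mXV_m^\dagger\Big\|\le2^{o(k)}(k!)^{t+1}\operatorname{Tr}\sigma_tX.$$

For $t=0$, take $k!$ messages, send nothing, and let $V_m=1$.

Suppose the construction is done for $t-1$. Embed Bob's space in a larger one and set
$$\tilde V_m=V_m\hat W_t^\dagger\ \oplus\ |m\rangle\otimes(\mathbb 1-\hat W_t\hat W_t^\dagger).$$
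These are isometries on $(R_t\otimes A)^{\otimes k}$ with $\tilde V_m\hat W_t=V_m$. Choose irreducible projections $\Pi_1,\dots,\Pi_p$ on $R_t^{\otimes k}$ inside the eigenspaces of $\tau_t$. Then
$$\Big\|\sum_m\tilde V_m\Pi_j\tilde V_m^\dagger\Big\|\le2\Big\|\sum_mV_m\hat W_t^\dagger\Pi_j\hat W_tV_m^\dagger\Big\|+2\le2^{o(k)}(k!)^t\operatorname{Tr}\tau_t\Pi_j.$$
The first step is (5). The second uses (c), and absorbs the additive 2 by means of $\operatorname{Tr}\tau_t\Pi_j\ge1/(p\,k!)$, which follows from (8).

Apply Lemma 5 to $\tilde V_m$ and the projections $\Pi_j\otimes\mathbb 1_{A^k}$, with $N=O(k\log k)$ and a fresh message $x$. The cost is $N+o(k)$, and
$$2^{b_j}\le2^{o(k)}(k!)^t\operatorname{Tr}\tau_t\Pi_j.\tag{10}$$

Bob now holds $A^{\otimes k}$ as a tensor factor and sends it to Alice. She applies $U_\pi$, where $\pi\in\mathfrak S_k$ is another fresh message, and uses the channel $k$ times. For $E\in K^{\otimes k}$ we have $EU_\pi=U_\pi E'$ with $E'\in K^{\otimes k}$. So (a) holds for the messages $(m,x,\pi)$ and the isometries
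$$V_{m,x,\pi}=|m\rangle\otimes\sum_j(\Pi_j\otimes U_\pi)\otimes|x^{(b_j)}\rangle.$$
The message has grown by $N+\log k!$ bits, so (b) holds.

For (c), let $X\ge0$ be invariant and put
$$Y_j=\frac1{k!}\sum_\pi(\Pi_j\otimes U_\pi)X(\Pi_j\otimes U_\pi)^\dagger.$$
This operator commutes with joint permutations and with permutations of $B^{\otimes k}$ alone. It therefore commutes with permutations of $R_t^{\otimes k}$ alone. By Schur's lemma,
$$Y_j=\frac{\Pi_j}{\operatorname{Tr}\Pi_j}\otimes\operatorname{Tr}_{R_t^k}(\Pi_jX),$$
where the second factor is invariant. Since $\Pi_j$ lies in an eigenspace of $\tau_t$, (8) gives
$$(\operatorname{Tr}\tau_t\Pi_j)\,\|Y_j\|\le\operatorname{poly}(k)\operatorname{Tr}[(\tau_t\Pi_j\otimes\omega_B)X]\le\operatorname{poly}(k)\operatorname{Tr}\sigma_tX.$$
Now use (5), the bound $\sum_x|x^{(b)}\rangle\langle x^{(b)}|\le2^b\mathbb 1$, and the orthogonality of terms with different $m$ or $j$. With (10), this yields
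$$\Big\|\sum_{m,x,\pi}V_{m,x,\pi}XV_{m,x,\pi}^\dagger\Big\|\le p\,k!\max_j2^{b_j}\|Y_j\|\le2^{o(k)}(k!)^{t+1}\operatorname{Tr}\sigma_tX,$$
and the induction is complete.

After round $n$, apply Lemma 5 once more, with $\Pi_1=D^{\otimes k}$ and its complement if that is nonzero. By (a), only the term $j=1$ occurs. So Bob learns $m$ and $N-b_1$ further bits without error, at cost $N+o(k)$. By (c) and (9),
$$b_1\le(n+1)\log k!+k\log\beta+o(k).$$
Together with (b), this shows that the message length exceeds the number of borrowed bits by at least $k\log(1/\beta)-o(k)$. The channel was used $nk$ times, which proves the theorem. ∎

## III. SINGLE-LETTER BOUND AND FORMULAS FOR $\overline C_{0EF}(K)$

### A. A semidefinite bound below $C_{\min E}$

Define $\mathsf F(K)$ as the minimum of $\operatorname{Tr}\Sigma_B$ subject to
$$\begin{pmatrix}J_{AB}&X_{AB}\\X_{AB}^\dagger&\mathbb 1_A\otimes\Sigma_B\end{pmatrix}\ge0,\qquad J=PJP,\tag{11}$$
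together with $\operatorname{Tr}_BJ\le\mathbb 1$ and $\operatorname{Tr}_BX=\mathbb 1$. Blockwise tensor products of feasible points are feasible, so $\mathsf F$ is submultiplicative.

Two bounds for the setting without feedback are closely related. The programme of Li and Li [15] has an operator $\mathbb 1\otimes\Sigma'$ in place of $J$, and is not tight for cq-channels. The Rényi bound of Cheng and Berta [2] involves, in the limit of order zero, the fidelity used in the proof below.

**Theorem 6.** For every $K$,
$$C_{0,\mathrm{NS}}(K)\le\overline C_{0EF}(K)\le\log\mathsf F(K)\le C_{\min E}(K).$$

**Proof.** By [10], $C_{0,\mathrm{NS}}(K)=\sup_n\frac1n\log\big(1/\beta_1(K^{\otimes n})\big)$. Parallel testers are special adaptive testers, so Theorem 2 gives the first inequality.

Let $J,X,\Sigma$ satisfy (11), and let $\Theta,T$ satisfy (2) and (3). Positivity in (11) forces $X=PX$, so $\operatorname{Tr}TX^{\otimes n}=\operatorname{Tr}\Theta X^{\otimes n}$. Pairing each block of the blockwise $n$-th tensor power of (11) with $T$ gives a positive $2\times2$ matrix. Hence
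$$|\operatorname{Tr}\Theta X^{\otimes n}|^2\le\big(\operatorname{Tr}TJ^{\otimes n}\big)\,(\operatorname{Tr}\Sigma)^n\,\|\operatorname{Tr}_{A^n}T\|.\tag{12}$$
At a feasible point, tracing out the rounds one at a time by (2) gives $\operatorname{Tr}\Theta X^{\otimes n}=1$ and $\operatorname{Tr}TJ^{\otimes n}\le\operatorname{Tr}\Theta J^{\otimes n}\le1$. So $1/\beta_n\le\mathsf F^n$, which is the second inequality.

For the third, let $J$ be the Choi matrix of a channel attaining $C_{\min E}$, and put $\lambda=2^{-C_{\min E}/2}$. For a state $\rho$ on $A$, the state $\sqrt\rho J\sqrt\rho$ has mutual information at most $C_{\min E}$. Let $\sigma$ be its marginal on $B$. The relative entropy is at least $-2\log$ of the fidelity, so
$$\|\sqrt J(\rho\otimes\sqrt\sigma)\|_1=F(\sqrt\rho J\sqrt\rho,\rho\otimes\sigma)\ge\lambda.$$
Thus $X=\sqrt JU\sqrt\sigma$, with a suitable unitary $U$, satisfies (11) with $\Sigma=\sigma$, and $\operatorname{Re}\operatorname{Tr}\rho X\ge\lambda$.

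The pairs $(X,\sigma)$ satisfying (11), with $\sigma$ a state, form a compact convex set. By the minimax theorem [19], a single pair works for all $\rho$. For this pair, $Z=\operatorname{Tr}_BX$ satisfies $Z+Z^\dagger\ge2\lambda\mathbb 1$, so $\|Z^{-1}\|\le1/\lambda$. Then $(J,XZ^{-1},\sigma/\lambda^2)$ is feasible, and $\mathsf F\le\lambda^{-2}$. ∎

### B. cq-channels and covariant channels

**Theorem 7.** Let $U_g$ and $V_g$ be unitary representations of a compact group on $A$ and $B$, and let $\mathcal A$ be the commutant of the $U_g$. Suppose $P$ commutes with every $U_g\otimes V_g$ and with $\mathcal A\otimes\mathbb 1$. Then
$$\overline C_{0EF}(K)=\log\mathsf F(K)=\log\mathsf A(K).$$
In particular, this holds for every cq-channel, and for every covariant channel whose input representation is irreducible.

**Proof.** Take optimal $S$ and $\Sigma$ in (1), averaged over the group. Then $S\in\mathcal A$ commutes with $P$. So $\Theta=S/\operatorname{Tr}S$ and $T=PS/\operatorname{Tr}S$ satisfy (2) and (3), and $1/\beta_1\ge\mathsf A$.

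The operators $Z=\operatorname{Tr}_BP\Sigma\ge\mathbb 1$ and $\operatorname{Tr}_BP\Sigma P$ both lie in $\mathcal A$. They have the same trace against every $a\in\mathcal A$, since $a$ commutes with $P$, so they are equal. Put $X=Z^{-1}P\Sigma$ and $J=Z^{-1}P\Sigma PZ^{-1}$. These satisfy (11), with $\operatorname{Tr}_BX=\mathbb 1$ and $\operatorname{Tr}_BJ=Z^{-1}\le\mathbb 1$. Hence $\mathsf F\le\mathsf A$, and Theorems 2 and 6 give the claim.

For a cq-channel, $P=\sum_x|x\rangle\langle x|\otimes P_x$, and we take the diagonal unitaries as $U_g$ and $V_g=\mathbb 1$. In the irreducible case, $\mathcal A$ consists of the scalars. ∎

So a cq-channel with output support projections $P_x$ has
$$\overline C_{0EF}(K)=-\log\min_p\Big\|\sum_xp_xP_x\Big\|,$$
where $p$ ranges over probability distributions. This is the rate at which Dalai's sphere-packing bound diverges [6]. The converse part is in line with the known fact that adaptivity does not improve error exponents for discriminating cq-channels [16].

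**Two pure states.** If $|\langle\psi_0|\psi_1\rangle|=\gamma\in(0,1)$, then
$$\overline C_{0EF}=\log\frac2{1+\gamma}\;<\;H_2\Big(\frac{1-\gamma}2\Big)=C_{\min E},$$
where $H_2$ is the binary entropy and the last equality is from [9, Sec. III]. The ratio of the two sides is unbounded as $\gamma\to1$. This answers the main question of [9] in the negative.

**The trine.** For three real qubit states at mutual angles of $120^\circ$, the capacity is one bit. Zero-error list codes achieve only $\log\frac32$ [7]. Unlike in the classical case, list decoding followed by a resolution of the list does not attain the feedback capacity.

### C. Operational meaning of $\mathsf F(K)$

The next lemma analyses a tester that repeats one test until it first fails, and then switches to a different input.

**Lemma 8.** Let $\rho,\tau$ be states on $A$, and let $0\le T_1\le\rho\otimes\mathbb 1$. Suppose $G=PT_1P$ is invertible on the range of $P$, with inverse $G^{-1}$ there. Then
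$$\overline C_{0EF}(K)\ge-\log\mu,\qquad\mu=\max\big\{\|\operatorname{Tr}_AT_1\|,\ \|\operatorname{Tr}_A\tau G^{-1}\tau\|\big\}.$$

**Proof.** Let $\Theta=\sum_{t=0}^n\Theta^{(t)}$, where $\Theta^{(0)}=T_1^{\otimes n}$ and, for $t\ge1$,
$$\Theta^{(t)}=T_1^{\otimes(t-1)}\otimes(\rho\otimes\mathbb 1-T_1)\otimes(\tau\otimes\mathbb 1)^{\otimes(n-t)}.$$
Adding the terms $t=0$ and $t=n$ shows, by induction on $n$, that $\Theta$ satisfies the constraints in (2).

Put $\hat G=P^{\otimes n}\Theta P^{\otimes n}\ge G^{\otimes n}$ and $T=\Theta\hat G^{-1}\Theta$. Then (3) holds. Also $T\le\Theta$, because $\Theta^{1/2}\hat G^{-1}\Theta^{1/2}$ is a projection. For the same reason, $T_1G^{-1}T_1\le T_1$. By (5),
$$T\le(n+1)\sum_t\Theta^{(t)}(G^{-1})^{\otimes n}\Theta^{(t)}.$$
Each summand is a tensor product. All but at most one of its factors have partial trace of norm at most $\mu$, and the remaining factor does not depend on $n$. Hence $\beta_n=O(n^2\mu^n)$, and Theorem 2 applies. ∎

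Activation borrows a noiseless bit channel and pays back its capacity. If any cq-channel may be borrowed on the same terms, in the spirit of potential capacities [21], the capacity becomes single-letter for all $K$.

**Theorem 9.** For every $K$, with the supremum taken over the graphs $K'$ of cq-channels,
$$\sup_{K'}\big[\overline C_{0EF}(K\otimes K')-\overline C_{0EF}(K')\big]=\log\mathsf F(K).$$

**Proof.** "≤" follows from Theorems 6 and 7 and the submultiplicativity of $\mathsf F$.

For "≥", fix $0<\epsilon<1$. Rescaling $J$ and $\Sigma$ shows that $\mathsf F=\inf\max_\rho\operatorname{Tr}\rho J$, where the infimum is over triples $(J,X,\sigma)$ satisfying (11) with $\operatorname{Tr}_BX=\mathbb 1$ and $\operatorname{Tr}\sigma=1$. Apply the minimax theorem and mix the optimal $\rho$ with the maximally mixed state. This gives a state $\rho>0$ with $\operatorname{Tr}\rho J\ge(1-\epsilon)\mathsf F$ for all such triples. Put $G=P\rho P$.

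For a state $\sigma>0$, let $Z=\operatorname{Tr}_BG^{-1}\sigma$. It is positive definite because $\operatorname{Tr}_BP>0$. The triple given by
$$X=G^{-1}(Z^{-1}\otimes\sigma),\qquad J=G^{-1}(Z^{-2}\otimes\sigma)G^{-1}$$
is admissible and has $\operatorname{Tr}\rho J=\operatorname{Tr}Z^{-1}$. So the state $\tau=Z^{-1}/\operatorname{Tr}Z^{-1}$ satisfies
$$\operatorname{Tr}G^{-1}(\tau^2\otimes\sigma)=\frac1{\operatorname{Tr}Z^{-1}}\le\frac1{(1-\epsilon)\mathsf F}.$$
The left side is convex in $\tau$ and linear in $\sigma$. A second use of the minimax theorem gives one state $\tau$ with
$$\|\operatorname{Tr}_A\tau G^{-1}\tau\|\le\frac1{(1-\epsilon)\mathsf F}.\tag{13}$$

Let $K'$ belong to the pure states $|\psi_x\rangle=\sqrt\epsilon|0\rangle+\sqrt{1-\epsilon}|x\rangle$, $1\le x\le a$, with average state $\bar\psi$. By symmetry, $\mathsf A(K')=1/\|\bar\psi\|\le1/\epsilon$. Take $\rho'=\tau'=\mathbb 1/a$ and $T_1'=\frac1a\sum_x|xx\rangle\langle xx|$. Then $G'=\frac{1-\epsilon}aP'$, and the two norms in Lemma 8 are $1/a$ and $\|\bar\psi\|/(1-\epsilon)$.

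Apply Lemma 8 to $K\otimes K'$ with $\rho\otimes\rho'$, $\tau\otimes\tau'$ and $(\rho\otimes\mathbb 1)\otimes T_1'$. Both norms are multiplicative. For $a\ge\mathsf F/\epsilon$, (13) gives
$$\overline C_{0EF}(K\otimes K')\ge\log\big((1-\epsilon)^2\,\mathsf F(K)\,\mathsf A(K')\big).$$
Use Theorem 7 and let $\epsilon\to0$. ∎

### D. The amplitude damping channel

For $0<\eta<1$, the amplitude damping channel with transmissivity $\eta$ has the graph
$$K_\eta=\operatorname{span}\{E_0,E_1\},\qquad E_0=|0\rangle\langle0|+\sqrt\eta\,|1\rangle\langle1|,\quad E_1=|0\rangle\langle1|.$$
On the triangle $u,w\ge0$, $u+w\le1$, define the continuous functions
$$f_1=(u+w)H_2\Big(\frac u{u+w}\Big)+u\log\eta,\qquad f_2=H_2(u)+(1-w)H_2\Big(\frac u{1-w}\Big)+u\log\eta.$$

**Theorem 10.** $\displaystyle\overline C_{0EF}(K_\eta)=\max_{u,w}\min\{f_1,\tfrac12f_2\}$.

**Corollary 11.**

1. $\overline C_{0EF}(K_\eta)$ is strictly smaller than both $\log\mathsf A(K_\eta)$ and $\log\mathsf F(K_\eta)$.
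2. $\overline C_{0EF}$ is not additive under tensor products.
3. $C_{0,\mathrm{NS}}(K_{1/2})<0.44$, whereas $\overline C_{0EF}(K_{1/2})>0.49$.

The proofs are in the Appendix.

## IV. CONCLUSION

The feedback-assisted zero-error capacity of every quantum channel equals an adaptive testing exponent. For cq-channels, Shannon's theorem carries over with the semidefinite packing number in place of the fractional one, and feedback and no-signalling assistance give the same rate. For general channels, feedback can give more.

The general formula of Theorem 2 is regularized. We have no bound on its rate of convergence, so it does not show that the capacity is computable. Corollary 11 rules out an additive formula, but a non-additive single-letter formula like that of Theorem 10 may still exist in general. It would also be interesting to know the capacity when the feedback is classical, since Lemma 5 relies on quantum feedback.

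## APPENDIX: THE CAPACITY OF THE AMPLITUDE DAMPING CHANNEL

Identify $n$-bit strings with subsets of $\{1,\dots,n\}$, and let $\Pi_a$ project onto the strings of weight $a$. For a set $S$ of size $s$, let $E_S$ be the tensor product with $E_1$ on $S$ and $E_0$ elsewhere.

For $a\le n-s$, let $|\xi_{S,a}\rangle$ be the normalized sum of $|Y\cup S\rangle|Y\rangle$ over the sets $Y$ of size $a$ disjoint from $S$. These vectors are orthonormal, and
$$|E_S\rangle=\sum_a\sqrt{\nu_{s,a}}\,|\xi_{S,a}\rangle,\qquad\nu_{s,a}=\eta^a\binom{n-s}a.$$
The projections $\Xi_{s,a}=\sum_{|S|=s}|\xi_{S,a}\rangle\langle\xi_{S,a}|$ satisfy
$$\Xi_{s,a}\le\Pi_{s+a}\otimes\Pi_a,\qquad\operatorname{Tr}_{A^n}\Xi_{s,a}=\binom ns\binom na^{-1}\Pi_a.\tag{14}$$
For every $z>0$, condition (11) holds with $\Sigma=|0\rangle\langle0|$ and
$$J_z=|E_0\rangle\langle E_0|+z^2|E_1\rangle\langle E_1|,\qquad X_z=|E_0\rangle\langle00|+z|E_1\rangle\langle10|.$$
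Here $\operatorname{Tr}_BX_z=\operatorname{diag}(1,z)$ and $\operatorname{Tr}_BJ_z=\operatorname{diag}(1,z^2+\eta)$.

**Proof (of Theorem 10).**

**"≤":** Take an optimal $n$-round tester. Inequality (12) with $z=1$, followed by (5), gives
$$1\le\beta_n\operatorname{Tr}TJ_1^{\otimes n}\le(n+1)\beta_n\sum_{s,a}\nu_{s,a}\operatorname{Tr}T\Xi_{s,a}.$$
We bound each term in two ways, with $f_1,f_2$ evaluated at $(u,w)=(a/n,s/n)$. First, (14) gives
$$\nu_{s,a}\operatorname{Tr}T\Xi_{s,a}\le\nu_{s,a}\binom na\beta_n\le2^{nf_2}\beta_n.$$

Second, consider the channel with Kraus operators $|0\rangle\langle0|+e^{i\theta}\sqrt q\,|1\rangle\langle1|$ and $\sqrt{1-q}\,E_1$. The Choi matrix of its $n$-th tensor power, averaged over $\theta$, is
$$\sum_{s,a}q^a(1-q)^s\binom{n-s}a\,\Xi_{s,a}.$$
Its trace against $T$ is at most 1. Choosing $q=a/(a+s)$, or any $q$ if $a=s=0$, gives $\nu_{s,a}\operatorname{Tr}T\Xi_{s,a}\le2^{nf_1}$.

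So for some $(u,w)$ we have $1\le(n+1)^3\min\{2^{nf_1}\beta_n,\,2^{nf_2}\beta_n^2\}$. Theorem 2 gives the upper bound.

**"≥":** Along a line of constant $u+w$, the derivatives of $f_1$ and $f_2$ with respect to $u$ are
$$\log\frac{\eta w}u\qquad\text{and}\qquad\log\frac{\eta(1-u)(1-w)}{u^2}\ge\log\frac{\eta w}u.$$
So a maximizer satisfies $\eta w\le u\le1-w$. Put $a=\lfloor nu\rfloor$ and $\ell=\lfloor nw\rfloor$. Then $\ell<n$, $\ell+a\le n$ and $\eta\ell\le n-\ell$. Define
$$M=\frac1{n+1}\min\left\{\eta^a\binom{\ell+a}a,\ \sqrt{\eta^a\binom na\binom{n-\ell}a}\right\},$$
$$\theta_s=\frac1{n+1}\min\left\{\binom n{s+a}^{-1},\ \frac1M\binom na\binom ns^{-1}\right\}\qquad(s\le\ell).$$
We apply Lemma 8 to $K_\eta^{\otimes n}$ with
$$\rho=\frac1{n+1}\sum_v\binom nv^{-1}\Pi_v,\qquad\tau=\binom n\ell^{-1}\Pi_\ell,\qquad T_1=\sum_{s\le\ell}\theta_s\Xi_{s,a}+\epsilon\sum_{s>\ell}\Xi_{s,0}.$$
For small $\epsilon>0$, (14) and $\ell<n$ give $T_1\le\rho\otimes\mathbb 1$ and $\|\operatorname{Tr}_{A^n}T_1\|\le1/M$.

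We have $G^{-1}=\sum_S|E_S\rangle\langle E_S|/g_{|S|}$, where $g_s=\theta_s\nu_{s,a}$ for $s\le\ell$ and $g_s=\epsilon$ otherwise. For $s\le\ell$, write $j=\ell-s$. The choice of $M$ gives
$$\binom nsg_s=\frac{\eta^a}{n+1}\min\left\{\binom{s+a}a,\ \frac1M\binom na\binom{n-s}a\right\}\ge M\prod_{i=0}^{j-1}\frac{\ell-i}{\ell+a-i}.$$
The vectors $|E_S\rangle$ with $|S|>\ell$ are annihilated by $\tau$. By (14), $\operatorname{Tr}_{A^n}\tau G^{-1}\tau$ is therefore a linear combination of $\Pi_0,\dots,\Pi_\ell$, in which $\Pi_j$ has the coefficient
$$\frac{\eta^j\binom{n-j}s}{\binom n\ell^2g_s}=\frac1{\binom nsg_s}\prod_{i=0}^{j-1}\left(\frac{\eta(\ell-i)}{n-\ell+i+1}\cdot\frac{\ell-i}{n-i}\right)\le\frac1M.$$
The last step uses $\eta\ell\le n-\ell$ and $\ell+a\le n$. Thus $n\overline C_{0EF}(K_\eta)\ge\overline C_{0EF}(K_\eta^{\otimes n})\ge\log M$. By Stirling's formula, $\frac1n\log M\to\min\{f_1,\frac12f_2\}$. ∎

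**Proof (of Corollary 11).**

*1.* We have $f_1\le\log(1+\eta)$, with equality only at $(u,w)=(\eta,1)/(1+\eta)$. At that point $f_2=f_1$. So Theorem 10 gives $\overline C_{0EF}(K_\eta)<\log(1+\eta)$.

The choice $S=(1+\eta)|0\rangle\langle0|$ in (1) shows $\mathsf A(K_\eta)\ge1+\eta$. Next take $\rho=|1\rangle\langle1|$ and $\tau=\operatorname{diag}(\eta,1)/(1+\eta)$. Then $G=P\rho P$ has the inverse $|E_0\rangle\langle E_0|/\eta+|E_1\rangle\langle E_1|$, and $\|\operatorname{Tr}_A\tau G^{-1}\tau\|=1/(1+\eta)$. Using this in place of (13) shows that the supremum in Theorem 9 is at least $\log(1+\eta)$. Hence $\mathsf F(K_\eta)\ge1+\eta$.

*2.* By part 1 and Theorem 9, some cq-graph $K'$ has
$$\overline C_{0EF}(K_\eta\otimes K')>\overline C_{0EF}(K_\eta)+\overline C_{0EF}(K').$$

*3.* Let a parallel tester with $\Theta=\rho\otimes\mathbb 1$ attain $\beta=\beta_1(K_\eta^{\otimes n})$, and put $\varphi(z)=\operatorname{Tr}\rho\operatorname{diag}(1,z)^{\otimes n}$. Inequality (12) gives
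$$\varphi(z)^2\le\beta\,\varphi(z^2+\eta).$$
For $\eta=\frac12$, apply this at $z=1,\frac32,\frac{11}4$. Since $\varphi(1)=1$, we get $\beta^{-7}\le\varphi(\frac{129}{16})\le(\frac{129}{16})^n$. Hence $C_{0,\mathrm{NS}}(K_{1/2})\le\frac17\log\frac{129}{16}<0.44$.

On the other hand, at $(u,w)=(0.3,0.55)$,
$$f_1=0.85\,H_2\big(\tfrac6{17}\big)-0.3>0.49,\qquad f_2=H_2(0.3)+0.45\,H_2\big(\tfrac13\big)-0.3>0.98.$$
Theorem 10 completes the proof. ∎
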